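\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\nl}{\nabla_\lambda}
\newcommand{\Ll}{L_\lambda}
\newcommand{\gn}{\gamma_\nu}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}

\title[A short construction of quasi-geostrophic flows]{A short construction
of global weak solutions to the inviscid 3D quasi-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Puel and Vasseur on global weak
solutions to the inviscid quasi-geostrophic equation in the half space, with
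bounded measurable stratification, $\beta$-effect and forcing. It rests on one
truncation of the horizontal frequencies and on Green's formula.
\end{abstract}

\maketitle

\section{Introduction}

The quasi-geostrophic equation describes the slow, large scale motion of a
stratified fluid in fast rotation, such as the atmosphere or the ocean (see
Pedlosky \cite{Ped}). It was derived rigorously by Bourgeois and Beale
\cite{BB}, and by Desjardins and Grenier \cite{DG}. The unknown is a stream
function $\Psi(t,z,x)$, where $(z,x)$ lies in $\Omega=\R^+\times\R^2$. We write
$$
\bn=(\partial_1,\partial_2),\qquad \bn^\perp=(-\partial_2,\partial_1),\qquad
\{u,v\}=\bn^\perp u\cdot\bn v
$$
for the horizontal derivatives, and
$$
\nabla=(\partial_z,\bn),\qquad \nl=(\lambda\partial_z,\bn),\qquad
\Ll\Psi=\mathrm{div}\,(\nl\Psi).
$$
The stratification $\lambda$ is a measurable function of $z$ alone, with
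$$
\Lambda^{-1}\le\lambda(z)\le\Lambda
$$
for some constant $\Lambda$. We denote by $\gamma_0$ the trace at $z=0$, and by
$\gn$ the outward normal trace, so that $\gn(\nl\Psi)$ is the boundary value of
$-\lambda\partial_z\Psi$. Given $\beta\in\R$ and source terms $f_L$, $f_\nu$,
the problem reads
\begin{align}
(\dt+\bn^\perp\Psi\cdot\bn)(\Ll\Psi+\beta x_2)&=f_L, && t>0,\ z>0,\label{QG1}\\
(\dt+\bn^\perp\Psi\cdot\bn)\,\gn(\nl\Psi)&=f_\nu, && t>0,\ z=0,\label{QG2}\\
\Psi&=\Psi^0, && t=0.\label{QG3}
\end{align}
We call $\Psi$ a weak solution of \eqref{QG1}--\eqref{QG3} if, for all
$\phi\in C_c^\infty(\R^4)$ and $\bar\phi\in C_c^\infty(\R^3)$,
\begin{multline}\label{weak1}
\int_0^\infty\!\!\int_\Omega\Big[(\dt\phi+\{\Psi,\phi\})(\Ll\Psi+\beta x_2)
+f_L\phi\Big]\,dx\,dz\,dt\\
+\int_\Omega\phi(0)\,(\Ll\Psi^0+\beta x_2)\,dx\,dz=0,
\end{multline}
\begin{multline}\label{weak2}
\int_0^\infty\!\!\int_{\R^2}\Big[(\dt\bar\phi+\gamma_0(\bn^\perp\Psi)\cdot
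\bn\bar\phi)\,\gn(\nl\Psi)+f_\nu\bar\phi\Big]\,dx\,dt\\
+\int_{\R^2}\bar\phi(0)\,\gn(\nl\Psi^0)\,dx=0.
\end{multline}
(The weak formulation displayed in the arXiv version of \cite{PV} has the
opposite sign in front of the source terms. This does not affect the statement
below.) Our purpose is to give a short proof of the following result.

\begin{theo}[Puel and Vasseur \cite{PV}]\label{theo:main}
Suppose that $\nl\Psi^0$ and $\Ll\Psi^0$ belong to $L^2(\Omega)$, that
$\gn(\nl\Psi^0)\in L^2(\R^2)$, and that for all $T>0$
$$
f_L\in L^1(0,T;L^2\cap L^{6/5}(\Omega)),\qquad
f_\nu\in L^1(0,T;L^2\cap L^{4/3}(\R^2)).
$$
Set
\begin{align*}
M_T={}&\|\nabla\Psi^0\|_{L^2(\Omega)}+\|\Ll\Psi^0\|_{L^2(\Omega)}
+\|\gn(\nl\Psi^0)\|_{L^2(\R^2)}\\
&+\int_0^T\big(\|f_L\|_{L^2}+\|f_L\|_{L^{6/5}}+\|f_\nu\|_{L^2}
+\|f_\nu\|_{L^{4/3}}\big)\,dt.
\end{align*}
Then \eqref{QG1}--\eqref{QG3} has a global weak solution $\Psi$ such that
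$\nl\Psi\in C^0([0,\infty);L^2_\loc(\overline\Omega))$ and, whenever
$0\le t\le T$,
\begin{align*}
&\|\Ll\Psi(t)\|_{L^2(\Omega)}+\|\nabla\Psi(t)\|_{L^2(\Omega)}
+\|\gn(\nl\Psi(t))\|_{L^2(\R^2)}+\|\nabla\Psi(t)\|_{L^3(\Omega)}\\
&\quad+\|\nabla\Psi(t)\|_{L^4(\R^+;L^{8/3}(\R^2))}
+\|\nabla\Psi(t)\|_{L^\infty(\R^+;L^2(\R^2))}\le C(1+|\beta|T)M_T.
\end{align*}
The constant $C$ depends only on $\Lambda$.
\end{theo}

The dependence on $T$ is left implicit in \cite{PV}. Remark \ref{rk:T} shows
that some dependence is unavoidable when $\beta\ne0$.

\vskip0.3cm
The obstacle is the quadratic term of \eqref{weak2}: along a sequence of
approximate solutions, its two factors are only known to converge weakly. Puel
and Vasseur get around it by passing to an equation for $\nl\Psi$, through a
Hodge projection which they extend to a scale of Sobolev spaces. They then add
a fractional dissipation, mollify the velocity, and remove the two
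regularizations in turn, using an $H^{1/2}(\Omega)$ estimate and the
Aubin--Lions lemma. Later constructions also work with the equation for
$\nl\Psi$ or with a regularized evolution PDE. Novack \cite{No} treats Lebesgue
data for $\lambda\equiv1$ and $\beta=0$, starting from global classical
solutions of a dissipative system, built as in \cite{NV1}. Novack and Vasseur
\cite{NV2} treat bounded cylinders and smooth $\lambda$, with a regularized
velocity. For degenerate $\lambda$ with Ekman pumping, Hu \cite{Hu} couples a
Galerkin scheme on the boundary to a regularized transport equation inside.

Here we keep $-\Ll\Psi$ and $\gn(\nl\Psi)$ together as one unknown, and apply
the same horizontal frequency cut-off to both. This gives an ordinary
differential equation in a Hilbert space. It obeys the energy and enstrophy
balances of the original problem exactly, so no viscosity is needed and there
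is only one limit to take. In that limit, we use the sum of the interior and
boundary nonlinearities,
\begin{equation}\label{defB}
B(\Psi,\phi)=-\int_\Omega\Ll\Psi\,\{\Psi,\phi\}\,dx\,dz
+\int_{\R^2}\gn(\nl\Psi)\,\gamma_0\{\Psi,\phi\}\,dx,
\end{equation}
and the following statement, in which time plays no role.

\begin{theo}\label{theo:weak}
Suppose that $\nabla\Psi_k$, $\Ll\Psi_k$ and $\gn(\nl\Psi_k)$ converge weakly in
$L^2$ to $\nabla\Psi$, $\Ll\Psi$ and $\gn(\nl\Psi)$ respectively. Then
$\nabla\Psi_k\to\nabla\Psi$ strongly in $L^2_\loc(\overline\Omega)$, and
$B(\Psi_k,\phi)\to B(\Psi,\phi)$ for every
$\phi\in C_c^\infty(\overline\Omega)$.
\end{theo}

Both assertions, as well as the elliptic estimate needed in Theorem
\ref{theo:main}, come from Green's formula, each with one choice of test
function. Beyond that, we only use the Sobolev inequalities and the theorems of
Rellich, Picard and Ascoli.

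\vskip0.3cm
The ingredients have precedents. Viewing the boundary buoyancy as a sheet of
potential vorticity is an idea of Bretherton \cite{Br}, and Smith and Vanneste
\cite{SV} gather the interior and boundary quantities in one vector, as we do.
The frequency cut-off is Friedrichs' method (see \cite{BCD}). The estimate of
Proposition \ref{prop:elliptic} and the cancellation \eqref{cancel} both appear
in Section 4 of \cite{PV}, and we prove them again. Our contribution is to
combine these ingredients so that the Hodge decomposition, the regularized
PDEs and the fractional compactness argument are no longer needed.

When $\lambda\equiv1$, $\beta=0$ and $\Psi$ is harmonic, the problem becomes the
surface quasi-geostrophic equation, studied by Constantin, Majda and Tabak
\cite{CMT}. Its weak solutions were built by Resnick \cite{Re}, from a Galerkin
scheme and the weak continuity of the nonlinearity (see also Marchand
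\cite{Ma}). We follow the same plan, with \eqref{cancel} in the place of his
commutator.

\section{Reformulation as a single equation}\label{sec:reform}

Throughout, $C$ denotes a constant depending only on $\Lambda$, and $\|\cdot\|$
is the norm of $L^2(\Omega)$. Let $\DD=C_c^\infty(\overline\Omega)$ and
$$
V=\{u\in L^6(\Omega);\ \nabla u\in L^2(\Omega)\},\qquad
a(u,v)=\int_\Omega\nl u\cdot\nabla v\,dx\,dz.
$$
We recall some standard facts (see \cite[Chapter II]{Ga}). The form $a$ makes
$V$ a separable Hilbert space, in which $\DD$ is dense. Any function with
gradient in $L^2(\Omega)$ lies in $V$ after subtraction of a constant. Since
constants play no role in the problem, we normalize all stream functions in
this way. Moreover
\begin{equation}\label{sobolev}
\|u\|_{L^6(\Omega)}+\|\gamma_0u\|_{L^4(\R^2)}\le C\|u\|_V.
\end{equation}
Finally, any $u\in H^1(\Omega)$ belongs to $C^0([0,\infty);L^2(\R^2))$, and
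\begin{equation}\label{trace}
\|u(z)\|^2_{L^2(\R^2)}=-2\int_z^\infty\!\!\int_{\R^2}u\,\partial_zu\,dx\,dz',
\qquad z\ge0.
\end{equation}

\vskip0.3cm
Let $\HH=L^2(\Omega)\times L^2(\R^2)$, with scalar product
$\langle\cdot,\cdot\rangle$. A function $u\in H^1(\Omega)$ is identified with
$(u,\gamma_0u)\in\HH$. Products and horizontal operators act on $\HH$ component
by component. We set
$$
A\Psi=\big(-\Ll\Psi,\ \gn(\nl\Psi)\big),\qquad W=\{\Psi\in V;\ A\Psi\in\HH\}.
$$
By the definition of the normal trace, $A\Psi$ is characterized by Green's
formula
\begin{equation}\label{green}
a(\Psi,\phi)=\langle A\Psi,\phi\rangle\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
The graph of $A$ is therefore closed in $V\times\HH$, and $W$ is a separable
Hilbert space for $\|\Psi\|_W^2=\|\Psi\|_V^2+\|A\Psi\|_\HH^2$. The hypothesis on
the initial value says that $\Psi^0\in W$. The norm of $W$ controls all the
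quantities in Theorem \ref{theo:main}, by the next proposition, which is proved
in Section \ref{sec:W}.

\begin{prop}\label{prop:elliptic}
If $\Psi\in W$, then $\nl\Psi\in C^0([0,\infty);L^2(\R^2))$ and
$$
\sup_{z\ge0}\|\nl\Psi(z)\|_{L^2(\R^2)}+\|\nabla\Psi\|_{L^3(\Omega)}
+\|\nabla\Psi\|_{L^4(\R^+;L^{8/3}(\R^2))}\le C\|\Psi\|_W.
$$
\end{prop}

In particular $\bn\Psi$ has a trace in $L^2(\R^2)$. Let
$\HH^3=L^2(\R^+;H^3(\R^2))\times H^3(\R^2)$, a subspace of $\HH$ which contains
$\DD$. On each horizontal plane, we bound $\bn\Psi$ in $L^2$ by the proposition
and $\bn\phi$ in $L^\infty$ by the $H^3$ norm of $\phi$. This gives
\begin{equation}\label{bilinear}
\|\{\Psi,\phi\}\|_\HH\le C\|\Psi\|_W\|\phi\|_{\HH^3}.
\end{equation}
The form \eqref{defB} is $B(\Psi,\phi)=\langle A\Psi,\{\Psi,\phi\}\rangle$, which
thus makes sense for $\Psi\in W$ and $\phi\in\HH^3$. With $f=(-f_L,f_\nu)$, we
define
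$$
G(t,\Psi,\phi)=B(\Psi,\phi)+\beta\int_\Omega\phi\,\partial_1\Psi\,dx\,dz
+\langle f(t),\phi\rangle.
$$

\begin{prop}\label{prop:reform}
Let $\Psi:[0,\infty)\to W$ be weakly continuous. Assume that
\begin{equation}\label{single}
\langle A\Psi(t),\phi\rangle=\langle A\Psi^0,\phi\rangle
+\int_0^tG(s,\Psi(s),\phi)\,ds
\end{equation}
for all $t\ge0$ and $\phi\in\DD$. Then $\Psi$ satisfies \eqref{weak1} and
\eqref{weak2}.
\end{prop}

\begin{proof}
Weak continuity makes $\Psi$ measurable and locally bounded in $W$. Multiply
\eqref{single} by $\eta'(t)$, with $\eta\in C_c^\infty(\R)$, and integrate. We get
\begin{equation}\label{sum}
\int_0^\infty\big[\langle A\Psi,\dt\phi\rangle+G(t,\Psi,\phi)\big]\,dt
+\langle A\Psi^0,\phi(0)\rangle=0
\end{equation}
for test functions of the form $\eta(t)\varphi(z,x)$, hence, by linearity and
density, for all $\phi\in C_c^\infty(\R^4)$. Choose
$\phi=\bar\phi(t,x)\chi(z/\eps)$, with $\chi\in C_c^\infty(\R)$ and $\chi(0)=1$.
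No vertical derivative of $\phi$ occurs in \eqref{sum}, so the integrals over
$\Omega$ vanish as $\eps\to0$, and \eqref{weak2} remains. For general $\phi$,
subtract from \eqref{sum} the identity \eqref{weak2} with
$\bar\phi=\gamma_0\phi$. The result is \eqref{weak1}, up to an overall sign,
because
$$
\int_0^\infty\!\!\int_\Omega x_2(\dt\phi+\{\Psi,\phi\})+\int_\Omega x_2\,\phi(0)
=-\int_0^\infty\!\!\int_\Omega\phi\,\partial_1\Psi.\qedhere
$$
\end{proof}

\section{Properties of the space $W$}\label{sec:W}

\subsection{The frequency cut-off}

Let $P_n$ be the Fourier multiplier in $x$ whose symbol is the indicator
function of $\{1/n\le|\xi|\le n\}$. It is an orthogonal projection of $\HH$. On
$H^1(\Omega)$, it commutes with $\gamma_0$, $\nabla$ and $\nl$, since $\lambda$
does not depend on $x$. Hence it extends to an orthogonal projection of $V$.
By Plancherel's theorem, $P_n$ tends strongly to the identity in $\HH$, $\HH^3$
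and $V$. Also $\|P_nu\|\le n\|\bn u\|$, so that $P_nV\subset H^1(\Omega)$ and, by
\eqref{trace},
\begin{equation}\label{low}
\|P_nu\|_\HH\le C_n\|u\|_V.
\end{equation}
Set $\HH_n=P_n\HH$ and $W_n=P_nW$. Note that $W_n\subset\HH_n\subset\HH^3$, and
that all horizontal derivatives of an element of $W_n$ lie in $H^1(\Omega)$.

\begin{lemma}\label{lem:cutoff}
For $\Psi\in W$, we have $P_n\Psi\in W$, $AP_n\Psi=P_nA\Psi$, and
$P_n\Psi\to\Psi$ in $W$. Moreover $A$ is an isomorphism from $W_n$ onto $\HH_n$.
\end{lemma}

\begin{proof}
For $\phi\in H^1(\Omega)$, \eqref{green} gives
$a(P_n\Psi,\phi)=a(\Psi,P_n\phi)=\langle P_nA\Psi,\phi\rangle$, and the first
three assertions follow. If $q\in\HH_n$, the form
$\phi\mapsto\langle q,\phi\rangle=\langle q,P_n\phi\rangle$ is bounded for the
norm of $V$, by \eqref{low}. The Riesz theorem yields a unique $\Psi\in V$ with
$A\Psi=q$, and $\|\Psi\|_V\le C_n\|q\|_\HH$. By uniqueness, $P_n\Psi=\Psi$.
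\end{proof}

\subsection{The elliptic estimate}

\begin{proof}[Proof of Proposition \ref{prop:elliptic}]
By Lemma \ref{lem:cutoff}, the increasing union of the spaces $W_n$ is dense in
$W$. So it is enough to prove the statement for $\Psi\in W_n$, with $C$
independent of $n$. Let $D$ be the multiplier $|\xi|$, and
$$
N^2=\|D^{1/2}\nabla\Psi\|^2=\|D^{1/2}\partial_z\Psi\|^2+\|D^{3/2}\Psi\|^2.
$$
Formula \eqref{trace} for $u=D\Psi$ gives, for all $z\ge0$,
$$
\|\bn\Psi(z)\|_{L^2}^2=\|D\Psi(z)\|_{L^2}^2
\le2\|D^{3/2}\Psi\|\,\|D^{1/2}\partial_z\Psi\|\le N^2.
$$
Now take $\phi=D\Psi$ in Green's formula, and use this bound at $z=0$:
$$
\Lambda^{-1}N^2\le a(\Psi,D\Psi)=\langle A\Psi,D\Psi\rangle
\le\|\Psi\|_W\big(\|\Psi\|_W+N\big).
$$
Hence $N\le C\|\Psi\|_W$. The vertical component $w=\lambda\partial_z\Psi$
satisfies $\partial_zw=\Ll\Psi+D^2\Psi$. So $w\in H^1(\Omega)$, and by
\eqref{trace}
$$
\|w(z)\|^2_{L^2}\le2\|w\|\,\|\Ll\Psi\|+2\|D^{1/2}w\|\,\|D^{3/2}\Psi\|
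\le C\|\Psi\|_W^2.
$$
This proves the continuity in $z$ and the first bound. For the other two,
H\"older's inequality and the Sobolev inequality
$\|g\|_{L^4}\le C\|D^{1/2}g\|_{L^2}$ in $\R^2$ give
$$
\|g\|_{L^3}^3\le C\|g\|_{L^2}\|D^{1/2}g\|_{L^2}^2,\qquad
\|g\|_{L^{8/3}}^4\le C\|g\|_{L^2}^2\|D^{1/2}g\|_{L^2}^2.
$$
Apply these to $g=\nabla\Psi(z)$ and integrate in $z$.
\end{proof}

\section{Proof of the weak continuity Theorem \ref{theo:weak}}

The hypothesis means that $u_k=\Psi_k-\Psi$ tends weakly to $0$ in $W$. In
particular $u_k$ is bounded in $W$, and Rellich's theorem gives $u_k\to0$ in
$L^2_\loc(\overline\Omega)$. Fix $\chi\in\DD$ with $\chi\ge0$. Then $\chi u_k$ is
bounded in $H^1(\Omega)$ and tends to $0$ in $L^2(\Omega)$, so it tends to $0$ in
$\HH$ by \eqref{trace}. Green's formula for $u_k$, with the test function
$\chi u_k$, gives
$$
\int_\Omega\chi\,\nl u_k\cdot\nabla u_k
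=\langle Au_k,\chi u_k\rangle-\int_\Omega u_k\,\nabla\chi\cdot\nl u_k
\longrightarrow0.
$$
Hence $\nabla\Psi_k\to\nabla\Psi$ in $L^2_\loc(\overline\Omega)$.

\vskip0.3cm
The convergence of $B(\Psi_k,\phi)$ is now a consequence of the identity
\begin{equation}\label{cancel}
B(\Psi,\phi)=\int_\Omega\nl\Psi\cdot\{\Psi,\nabla\phi\}\,dx\,dz,
\qquad\Psi\in W,\ \phi\in\DD,
\end{equation}
whose right hand side is a quadratic form in $\nabla\Psi$ with bounded,
compactly supported coefficients. Both sides of \eqref{cancel} are continuous
on $W$, by \eqref{bilinear}, so we need only check it for $\Psi\in W_n$. Then
$\{\Psi,\phi\}\in H^1(\Omega)$ is admissible in Green's formula, and
$$
B(\Psi,\phi)=a(\Psi,\{\Psi,\phi\})
=\int_\Omega\nl\Psi\cdot\{\Psi,\nabla\phi\}
+\int_\Omega\nl\Psi\cdot\{\nabla\Psi,\phi\}.
$$
As $\lambda$ does not depend on $x$, the last integrand equals
$\frac12\{\nl\Psi\cdot\nabla\Psi,\phi\}$. This is the horizontal divergence of a
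compactly supported field, so its integral is zero. \qed

\section{Proof of the existence Theorem \ref{theo:main}}

We solve a truncated problem, estimate its solution, and let $n\to\infty$.

\vskip0.3cm
\noindent{\it Step 1: The truncated problem.} We look for $\Psi_n(t)\in W_n$ such
that $\Psi_n(0)=P_n\Psi^0$ and $q_n=A\Psi_n$ satisfies
\begin{equation}\label{ode}
\langle\dt q_n,\phi\rangle=G(t,\Psi_n,\phi)\qquad\text{for all }\phi\in\HH_n.
\end{equation}
The norms of $\HH$ and $\HH^3$ are equivalent on $\HH_n$, and $q_n\mapsto\Psi_n$
is bounded from $\HH_n$ to $W_n$ by Lemma \ref{lem:cutoff}. In view of
\eqref{bilinear}, \eqref{ode} is thus a differential equation in the Hilbert
space $\HH_n$, of the form
$$
\dt q_n=Q_n(q_n,q_n)+R_nq_n+P_nf(t),
$$
where $Q_n$ is bounded and bilinear, $R_n$ is bounded and linear, and $P_nf$ is
locally integrable in time. Picard's theorem gives a locally absolutely
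continuous solution, which exists for as long as $\|q_n\|_\HH$ stays bounded.

\vskip0.3cm
\noindent{\it Step 2: Energy and enstrophy.} Both $\Psi_n(t)$ and $q_n(t)$ lie in
$\HH_n$, so both can be used in \eqref{ode}. Take first $\phi=\Psi_n$. We have
$\{\Psi_n,\Psi_n\}=0$ and $\int_\Omega\Psi_n\partial_1\Psi_n=0$, so
\eqref{green} and \eqref{sobolev} give
$$
\frac12\frac{d}{dt}\|\Psi_n\|_V^2=\langle f,\Psi_n\rangle
\le C\big(\|f_L\|_{L^{6/5}}+\|f_\nu\|_{L^{4/3}}\big)\|\Psi_n\|_V.
$$
Take next $\phi=q_n$. The function
$q_n\{\Psi_n,q_n\}=\frac12\bn\cdot(q_n^2\,\bn^\perp\Psi_n)$ has zero integral on
the boundary and on almost every horizontal plane. So $B(\Psi_n,q_n)=0$, and
$$
\frac12\frac{d}{dt}\|q_n\|_\HH^2
\le\big(|\beta|\,\|\Psi_n\|_V+\|f\|_\HH\big)\|q_n\|_\HH.
$$
Recall that $P_n$ does not increase the norms of $V$ and $\HH$. For $t\le T$, the
first inequality gives $\|\Psi_n(t)\|_V\le CM_T$, and the second one then gives
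\begin{equation}\label{bound}
\|\Psi_n(t)\|_W\le C(1+|\beta|T)M_T,\qquad0\le t\le T.
\end{equation}
In particular $\Psi_n$ is defined for all $t\ge0$.

\vskip0.3cm
\noindent{\it Step 3: Passage to the limit.} For $\phi\in\DD$, we use $P_n\phi$
in \eqref{ode} and integrate:
\begin{equation}\label{integrated}
a(\Psi_n(t),\phi)=\langle A\Psi_n(t),\phi\rangle
=\langle A\Psi^0,P_n\phi\rangle+\int_0^tG(s,\Psi_n(s),P_n\phi)\,ds.
\end{equation}
By \eqref{bilinear} and \eqref{bound}, there is $m\in L^1_\loc([0,\infty))$,
independent of $n$, such that
\begin{equation}\label{dom}
|G(s,\Psi_n(s),\varphi)|\le m(s)\|\varphi\|_{\HH^3}
\qquad\text{for all }\varphi\in\HH^3.
\end{equation}
So the functions $t\mapsto a(\Psi_n(t),\phi)$ are bounded and equicontinuous on
each $[0,T]$. By Ascoli's theorem and a diagonal argument, a subsequence
converges locally uniformly in $t$, for all $\phi$ in a countable subset of
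$\DD$ which is dense in $V$. Together with \eqref{bound}, this shows that, along
the subsequence,
$$
\Psi_n(t)\rightharpoonup\Psi(t)\qquad\text{for every }t\ge0,
$$
where $\Psi$ is weakly continuous in time. Both statements hold first in $V$,
and then in $W$, since a bounded sequence of $W$ which converges weakly in $V$
also converges weakly in $W$. The limit satisfies \eqref{bound}, and
$\Psi(0)=\Psi^0$.

Since $P_n\phi\to\phi$ in $\HH^3$, \eqref{dom} allows us to replace $P_n\phi$ by
$\phi$ in \eqref{integrated}, with an error tending to zero. By Theorem
\ref{theo:weak}, $G(s,\Psi_n(s),\phi)\to G(s,\Psi(s),\phi)$ for almost every
$s$. Dominated convergence gives \eqref{single}, so $\Psi$ is a weak solution by
Proposition \ref{prop:reform}.

The estimate of Theorem \ref{theo:main} follows from \eqref{bound} and
Proposition \ref{prop:elliptic}. Finally, if $t_k\to t$, then
$\Psi(t_k)\rightharpoonup\Psi(t)$ in $W$, and Theorem \ref{theo:weak} shows that
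$\nl\Psi(t_k)\to\nl\Psi(t)$ in $L^2_\loc(\overline\Omega)$. \qed

\begin{rk}\label{rk:T}
For $\beta\neq0$, the factor $C(1+|\beta|T)$ cannot be replaced by a constant
independent of $T$. Take $\lambda\equiv1$, $f=0$, and a harmonic $\Psi^0\in W$
with $\theta=\gn(\nabla\Psi^0)\ne0$. Suppose that the data $\eps\Psi^0$ had weak
solutions $\Psi^\eps$ with $\Psi^\eps/\eps$ bounded in $L^\infty(0,\infty;W)$,
and let $\Phi$ be a weak-$*$ limit point of $\Psi^\eps/\eps$ as $\eps\to0$. The
quadratic terms disappear by \eqref{bilinear}, so
$$
\dt\Delta\Phi+\beta\partial_1\Phi=0,\qquad\Delta\Phi|_{t=0}=0,\qquad
\gn(\nabla\Phi)=\theta.
$$
Solving this linear problem, we find that the even extension in $z$ of
$\Delta\Phi(t)$ has the Fourier transform
$$
2\,\hat\theta(\xi)\Big(1-\exp\frac{i\beta t\,\xi_1}{\zeta^2+|\xi|^2}\Big).
$$
The substitution $\zeta=\sqrt t\,\zeta'$ and Fatou's lemma show that its $L^2$
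norm is at least $c\,t^{1/4}$ for large $t$, with $c>0$. This contradicts
$\Phi\in L^\infty(0,\infty;W)$.
\end{rk}

\begin{thebibliography}{99}

\bibitem{BCD}
H.~Bahouri, J.-Y. Chemin, and R.~Danchin.
{\em Fourier Analysis and Nonlinear Partial Differential Equations}.
Springer, 2011.

\bibitem{BB}
A.~J. Bourgeois and J.~T. Beale.
Validity of the quasigeostrophic model for large-scale flow in the atmosphere
and ocean. {\em SIAM J. Math. Anal.}, 25:1023--1068, 1994.

\bibitem{Br}
F.~P. Bretherton.
Critical layer instability in baroclinic flows.
{\em Quart. J. Roy. Meteor. Soc.}, 92:325--334, 1966.

\bibitem{CMT}
P.~Constantin, A.~J. Majda, and E.~Tabak.
Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar.
{\em Nonlinearity}, 7:1495--1533, 1994.

\bibitem{DG}
B.~Desjardins and E.~Grenier.
Derivation of quasi-geostrophic potential vorticity equations.
{\em Adv. Differential Equations}, 3:715--752, 1998.

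\bibitem{Ga}
G.~P. Galdi.
{\em An Introduction to the Mathematical Theory of the Navier--Stokes
Equations: Steady-State Problems}. Springer, second edition, 2011.

\bibitem{Hu}
Y.~Hu.
Global in time weak solutions to singular 3D quasi-geostrophic systems.
arXiv:2302.05973.

\bibitem{Ma}
F.~Marchand.
Existence and regularity of weak solutions to the quasi-geostrophic equations
in the spaces $L^p$ or $\dot H^{-1/2}$.
{\em Comm. Math. Phys.}, 277:45--67, 2008.

\bibitem{No}
M.~D. Novack.
On the weak solutions to the 3D inviscid quasi-geostrophic system.
arXiv:1709.10495.

\bibitem{NV1}
M.~D. Novack and A.~F. Vasseur.
Global in time classical solutions to the 3D quasi-geostrophic system for large
initial data. {\em Comm. Math. Phys.}, 358:237--267, 2018.

\bibitem{NV2}
M.~D. Novack and A.~F. Vasseur.
The inviscid three dimensional quasi-geostrophic system on bounded domains.
{\em Arch. Ration. Mech. Anal.}, 235:973--1010, 2020.

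\bibitem{Ped}
J.~Pedlosky.
{\em Geophysical Fluid Dynamics}. Springer, second edition, 1987.

\bibitem{PV}
M.~Puel and A.~F. Vasseur.
Global weak solutions to the inviscid 3D quasi-geostrophic equation.
{\em Comm. Math. Phys.}, 339:1063--1082, 2015. arXiv:1412.4522.

\bibitem{Re}
S.~G. Resnick.
{\em Dynamical Problems in Non-linear Advective Partial Differential
Equations}. PhD thesis, University of Chicago, 1995.

\bibitem{SV}
K.~S. Smith and J.~Vanneste.
A surface-aware projection basis for quasigeostrophic flow.
{\em J. Phys. Oceanogr.}, 43:548--562, 2013. arXiv:1206.4468.

\end{thebibliography}

\end{document}
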